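\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,hyperref}

\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\title[Isolated singularities of elliptic Weingarten surfaces]{Elliptic Weingarten surfaces: isolated singularities, tangent cones and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A10, 53C42, 35J60, 35B65}
\keywords{Weingarten surfaces, isolated singularities, removable singularities, viscosity solutions, peaked spheres}

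\begin{document}

\begin{abstract}
We describe the isolated singularities of graphs in $\R^3$ that satisfy an arbitrary elliptic Weingarten equation, assuming neither symmetry, nor uniform ellipticity, nor concavity. Either the equation holds across the singularity in the viscosity sense, or the graph has there a unique tangent cone, which is convex. Bers' removability theorem holds for an equation if and only if it holds for its rotational solutions. When the equation bounds neither principal curvature, we parametrize all solutions on a small punctured disk, and we find solutions with no limit at the puncture. The main tool is a characterization of the equations whose viscosity solutions are all of class $C^2$. It also yields peaked Weingarten spheres with any number $n\geq 3$ of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an oriented surface in $\R^3$, with principal curvatures $\kappa_1\geq\kappa_2$. One calls $\Sigma$ an \emph{elliptic Weingarten surface} when these are tied by a $C^1$ relation $W(\kappa_1,\kappa_2)=0$ whose two partial derivatives have positive product. For a suitable orientation the relation reads
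\begin{equation}\label{eq:g}
\kappa_2=g(\kappa_1),\qquad g\in C^1([\alpha,\infty)),\quad g(\alpha)=\alpha,\quad g'<0,
\end{equation}
see \cite[Section 2]{FM}. We write $\cW_g$ for the class of its solutions, and $b:=g(\infty)\in[-\infty,\alpha)$. The classical cases are constant mean curvature, where $b=-\infty$, and constant positive Gaussian curvature, where $b=0$.

These two cases behave in opposite ways at an isolated singularity. Bers \cite{Be} proved that a minimal graph over a punctured disk extends smoothly across the puncture, and Finn \cite{Fi} generalized this to a class of equations in divergence form. Surfaces with $K=1$, on the other hand, have conical singularities. These were classified by G\'alvez, Hauswirth and Mira \cite{GHM}; see \cite{Jo,GJM} for Monge--Amp\`ere equations and \cite{JS} for linear Weingarten graphs. Such results depend on a divergence structure or on special conformal parameters, which a general equation \eqref{eq:g} does not offer.

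Fern\'andez and Mira \cite{FM} raised the problem of understanding the singularities of general elliptic Weingarten surfaces. Continuing work of Sa Earp and Toubiana \cite{ST1,ST2}, they solved it for surfaces of revolution. For a graph without symmetry, they showed that it is bounded near an isolated singularity. Our purpose is to determine what the graph looks like there. The answer depends on the integral
$$I:=\int^\infty \frac{|g(t)|}{t^2}\,dt .$$
Graphs carry their upward normal. If $b=-\infty$, both orientations lead to an equation of the form \eqref{eq:g}, and we choose one for which $\int^\infty g^{-1}(-t)\,t^{-2}dt=\infty$; this is always possible.

\begin{main}
Let $z=u(x)$ be a $C^2$ graph of $\cW_g$ over a punctured disk. Exactly one of the following holds.
\begin{enumerate}
\item $u$ extends across the puncture as a Lipschitz viscosity solution. Unless $-\infty<b<0$, this extension is of class $C^2$.
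\item $I<\infty$, and the dilations of the epigraph of $u$ from its lowest point over the puncture converge to a convex cone that contains no line.
\end{enumerate}
In particular, all isolated singularities in $\cW_g$ are removable if and only if the rotational ones are, and this happens if and only if $I=\infty$.
\end{main}

The main obstacle is the last sentence of (1). Equation \eqref{eq:g} is in general neither uniformly elliptic nor concave, so the standard regularity theory does not apply to its weak solutions. Interior estimates are known in the uniformly elliptic case \cite{Ni,FGM,BGLZ} and for particular equations, such as $K=1$ \cite{He} and convex solutions of the special Lagrangian curvature equation \cite{QZ}. We need to settle the regularity question for every $g$, and we do this first. The paper proceeds as follows.

Section \ref{sec:prelim} sets up viscosity solutions and recalls three rotational surfaces from \cite{FM}. Section \ref{sec:grad} gives an interior gradient estimate, by adapting ideas of Korevaar \cite{Ko} and of Ishii and Lions \cite{IL}.

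Section \ref{sec:rot} contains the key argument. We place a small rotational surface tangent to a solution and turn it through the angle $\pi$. If the solution were too curved at the contact point, the turn would exchange two nodal domains that cannot be exchanged. Bounding curvature by comparison with a model surface goes back to Finn and Osserman \cite{FO}, who used Scherk's surface. The rotation takes the place of their second order contact, and so it applies to functions not known to be differentiable.

In Section \ref{sec:reg} we prove that all viscosity solutions of \eqref{eq:g} are $C^2$ if and only if
\begin{equation}\label{eq:crit}
b=-\infty,\qquad\text{or}\qquad b\geq 0\ \text{ and }\ \int^\infty\sqrt{g(t)/t}\;dt=\infty
\end{equation}
(Theorem \ref{th:reg}). For instance, $\kappa_2=\kappa_1^{-q}$ with $q>0$ has this property exactly when $q\leq1$, so Heinz's equation $K=1$ is a borderline case.

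The Main Theorem is proved in Section \ref{sec:iso} (Theorem \ref{th:iso} and Corollary \ref{co:bers}).

In Section \ref{sec:moduli} we take $b=-\infty$ and parametrize all solutions on a small punctured disk by their boundary values and one number, the depth of the singularity (Theorem \ref{th:moduli}). This includes the Dirichlet problem, solved for uniformly elliptic equations with $\alpha=0$ in \cite{BGLZ,Ben}. We also show that a solution may have no limit at the puncture (Theorem \ref{th:disc}). Thus boundedness, in the theorem of Fern\'andez and Mira, cannot be improved to continuity.

Finally, peaked spheres with at most two singularities were classified in \cite{FM}. In Section \ref{sec:peaked} we construct peaked spheres with any number $n\geq3$ of singularities in every class with $b\geq 0$ that satisfies \eqref{eq:crit}. For $K=1$ such spheres were obtained in \cite{GHM} by intrinsic methods.

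We do not study the smoothness of the tangent cones. When $-\infty<b<0$, non-removable singularities of type (1) can occur (Remark \ref{re:enneper}), and we do not classify them further.

\section{The elliptic Weingarten equation}\label{sec:prelim}

Points of $\R^3$ are written $(x,z)$ with $x=(x_1,x_2)$, and $D_r$ is the disk $|x|<r$. Since a rotation of $\R^3$ turns a graph upside down, using the upward normal is no restriction.

If $b=-\infty$, replacing $u$ by $-u$ replaces $g$ by $\hat g(t)=-g^{-1}(-t)$. By monotonicity, $I<\infty$ forces $g(t)/t\to0$, and then $\hat g(t)/t\to-\infty$. So the integrals $I$ of $g$ and of $\hat g$ cannot both be finite. This justifies our standing convention:
\begin{equation}\label{eq:conv}
\int^\infty \frac{g^{-1}(-t)}{t^2}\,dt=\infty\qquad\text{if } b=-\infty .
\end{equation}
Note that $I<\infty$ whenever $b$ is finite.

\subsection{Viscosity solutions}
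The curve \eqref{eq:g} can be written as $\frac{\kappa_1+\kappa_2}{2}=\cH(\frac{\kappa_1-\kappa_2}{2})$, where $\cH\in C^1([0,\infty))$ and $|\cH'|<1$. For a symmetric $2\times2$ matrix $A$ with eigenvalues $\kappa_1\geq\kappa_2$, put
$$\Psi(A)=\frac{\kappa_1+\kappa_2}{2}-\cH\Big(\frac{\kappa_1-\kappa_2}{2}\Big).$$
Then $\Psi(A)\geq0$ if and only if $\kappa_1\geq\alpha$ and $\kappa_2\geq g(\kappa_1)$. Also,
\begin{equation}\label{eq:ell}
c_0\tr P\leq\Psi(A+P)-\Psi(A)\leq\tr P\qquad\text{for } P\geq0,
\end{equation}
where $c_0>0$ depends on $g$ and on a bound for $A$ and $P$. If $b<0$, we let $\kappa_0$ be the unique zero of the increasing function $s\mapsto\Psi(\diag(s,0))$. It is the curvature of the cylinders of $\cW_g$, and $\kappa_0=0$ if $\alpha=0$.

For $\phi\in C^2$, let $\Psi[\phi]=F(D\phi,D^2\phi)$ be the value of $\Psi$ on the shape operator of the graph of $\phi$. On bounded sets, $F$ is Lipschitz and uniformly elliptic.

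\begin{definition}
An upper semicontinuous function is a \emph{subsolution} if $\Psi[\phi]\geq0$ at each point where a $C^2$ function $\phi$ touches it from above. A lower semicontinuous function is a \emph{supersolution} if $\Psi[\phi]\leq0$ at each point where $\phi$ touches it from below. A \emph{(viscosity) solution} is a continuous function with both properties.
\end{definition}

The $C^2$ solutions are the graphs of $\cW_g$, and locally uniform limits of solutions are solutions. We use \cite{CIL} for the theorem on sums and for Perron's method.

\begin{lemma}[Comparison]\label{le:comp}
Let $\Omega$ be bounded and open. Let $v$ be upper and $w$ lower semicontinuous on $\overline\Omega$, with $v$ a subsolution and $w$ a supersolution in $\Omega$. Then $v-w$ attains its maximum on $\partial\Omega$.
\end{lemma}

\begin{proof}
Otherwise, for a small fixed $\ep>0$, the function $v(x)-w(y)-|x-y|^2/(2\ep)$ attains its maximum only in $\Omega\times\Omega$. This persists after adding $\delta e^{Kx_1}$, if $\delta$ is small in terms of $K$. The theorem on sums gives a vector $q$ and matrices $X\leq Y$, bounded in terms of $\ep$ and $\Omega$, with
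$$F(q-\delta De^{Kx_1},\,X-\delta D^2e^{Kx_1})\geq0\geq F(q,Y).$$
For small $\delta$ the left side is at most $F(q,Y)+\delta e^{Kx_1}(CK-cK^2)$, with $C,c>0$ independent of $K$. This is impossible for large $K$.
\end{proof}

We will use three more standard facts.

\begin{enumerate}
\item[(F1)] If $u$ is a supersolution, $w$ is a $C^2$ solution and $u\geq w$, then $u-w$ obeys the strong maximum principle and Hopf's boundary lemma. Indeed, small multiples of Hopf's barrier, added to $w$, have bounded $2$-jets.
\item[(F2)] If $D^2\phi\geq0$ at each point where $\phi$ touches $u$ from above, then $u$ is locally convex \cite{ALL}. So subsolutions are locally convex if $b\geq0$.
\item[(F3)] A $C^{1,1}$ solution is $C^2$. Indeed, its difference quotients solve linear uniformly elliptic equations with bounded right hand side. In two variables this gives them a uniform local $C^{1,\gamma}$ bound; see \cite{Ni} and \cite[Section 12.2]{GT}.
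\end{enumerate}

\subsection{Rotational examples}
Describe a surface of revolution by its radius $\rho(s)$, where $s$ is the coordinate along the axis. Put $\beta=\arctan\rho'$ and $k=\cos\beta/\rho$, and let $\mu=\rho''\cos^3\beta$ be the curvature of the profile. The principal curvatures are $k,-\mu$ for the interior normal, and $-k,\mu$ for the exterior one. So the surface lies in $\cW_g$ if
$$\mu=-g(k)\quad\text{(interior normal)},\qquad\text{or}\qquad \mu=g^{-1}(-k)\quad\text{(exterior normal)}.$$
From $d(k\rho)=d\cos\beta=-\mu\,d\rho$ we obtain, as in \cite[Sections 3 and 4]{FM},
\begin{equation}\label{eq:int}
d\log\rho=-\frac{dk}{k+\mu},\qquad d\log\cos\beta=\frac{\mu\,dk}{k(k+\mu)} .
\end{equation}

\emph{Conical points.} Let $I<\infty$ and take the interior normal. The second expression in \eqref{eq:int} is integrable at $k=\infty$. So there are solutions with $\rho\to0$ and with any limit of $\beta$ in $(0,\pi/2)$. They are radial graphs with a conical point of any prescribed positive slope.

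\emph{Necks.} Let $b<0$ and take the exterior normal. Then $\mu(k)$ increases to $\infty$ as $k\to|b|$. Fix $0<k_1<k_0<|b|$ with $\mu(k_1)>0$, start from $\rho(0)=1/k_0$, $\rho'(0)=0$, and follow the solution until $k=k_1$. This gives an even function $\rho$ on an interval $[-a,a]$, with $\rho''>0$. The upper half of the surface, placed with horizontal axis, is the graph of
\begin{equation}\label{eq:neck}
w(x)=\sqrt{\rho(x_1)^2-x_2^2}\qquad\text{on}\quad Q=\{|x_1|\leq a,\ |x_2|\leq\rho(x_1)\}.
\end{equation}
We have $\rho\leq1/k_1$ and $2a\leq\pi/\mu(k_1)$.

Suppose $b=-\infty$. Then $\int^\infty\frac{\mu\,dk}{k(k+\mu)}=\infty$, for otherwise $\mu/k\to0$ by monotonicity, and \eqref{eq:conv} would fail. Choosing first $k_1$ and then $k_0$ large, we see that \emph{$Q$ can be made as small, and $\rho'(a)$ as large, as we wish.}

\emph{Footballs.} Let $b\geq0$ and take the interior normal. Starting from $\rho(0)=\tau<1/\alpha$, $\rho'(0)=0$, one obtains a closed strictly convex surface with two conical tips and equator of radius $\tau$. By \eqref{eq:int}, $\sup|\beta|\to0$ as $\tau\to0$.

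\section{A gradient estimate}\label{sec:grad}

\begin{proposition}\label{pr:grad}
Let $u$ be a solution in $D_R$ with $|u|\leq M$. Then $u$ is Lipschitz on each $D_{R'}$, $R'<R$, with a constant that depends only on $g,M,R,R'$.
\end{proposition}

\begin{proof}
For $b\geq0$ this follows from convexity, so let $b<0$. It is enough to obtain the bound in a definite neighborhood of the origin. Put
$$\tau(x,z)=z+M+1-\frac{8(M+1)}{R^2}|x|^2,\qquad h(\tau)=(\max\{\tau,0\})^n,\qquad v(x)=h(\tau(x,u(x))).$$
On the graph, $\tau\leq T:=2M+1$. Also $\tau<0$ if $|x|\geq R/2$, and $\tau\geq1/2$ near $x=0$. So it suffices to prove that $v$ is Lipschitz with constant $1/m$ on $\overline D_{3R/4}$. Here $n\geq T+3$ will be large, and $m>0$ will be small in terms of $n$. The constants $C$ below depend only on $g,M,R$.

Suppose that this fails. Let $\chi=h(\tau)+\delta z$ and $v_\delta(x)=\chi(x,u(x))$, and let $(y_1,y_2)$ maximize $v_\delta(y_1)-v_\delta(y_2)-|y_1-y_2|/m$ over $\overline D_{3R/4}\times \overline D_{3R/4}$. Write $P_i=(y_i,u(y_i))$, $\tau_i=\tau(P_i)$ and $\Delta_j=h^{(j)}(\tau_1)-h^{(j)}(\tau_2)$. For small $\delta>0$ we have
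\begin{equation}\label{eq:d}
0<|y_1-y_2|<m\Delta_0 .
\end{equation}
In particular $|y_1|<R/2$, and both points are interior if $m$ is small. Since $\tau h^{(j+2)}=(n-j-1)h^{(j+1)}$, integration gives
\begin{equation}\label{eq:delta}
\Delta_2\geq\frac{n-2}{T}\Delta_1,\qquad \Delta_1\geq\Delta_0>0 .
\end{equation}

Let $e=(y_1-y_2)/|y_1-y_2|$, and let $\nu\perp e$ be a horizontal unit vector. The theorem on sums provides a limiting superjet $(e/m,X)$ of $v_\delta$ at $y_1$ and a limiting subjet $(e/m,Y)$ at $y_2$, such that $X(\xi,\xi)\leq Y(\zeta,\zeta)$ whenever $\xi\cdot\nu=\zeta\cdot\nu$. Hence there is $\gamma\in\R$ with $mX\leq\gamma\,\nu\otimes\nu\leq mY$.

As $\chi_z>0$, a test function $\phi$ for $v_\delta$ yields the test graph $\{\chi(x,z)=\phi(x)\}$ for $u$. Computing the second fundamental form of this level set, we get $\Psi(A_1)\geq0\geq\Psi(A_2)$, where
$$A_i=\frac{S_i}{|N_i|}\Big|_{N_i^\perp},\qquad S_i=\gamma\,\nu\otimes\nu-mD^2\chi(P_i),\qquad N_i=e-m\nabla\chi(P_i).$$
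Take $m$ so small that $mh'$, $mh''$, $m|\nabla\chi|$ and $m|D^2\chi|$ are below a small constant $\eta=\eta(g,M,R)$. Then $\Psi(A_i)=\Psi(\diag(\gamma_i,0))+O(\eta)$, with $\gamma_i=\gamma(1+O(\eta))$. This forces $|\gamma|\leq|\kappa_0|+1$. Therefore $|S_i|\leq C$, and \eqref{eq:ell} applies with a constant independent of $n$.

Now $\nabla\chi=h'\nabla\tau+\delta e_3$ and $D^2\chi=h''\,\nabla\tau\otimes\nabla\tau+h'D^2\tau$, where $D^2\tau$ is constant. By \eqref{eq:d} and \eqref{eq:delta},
$$|N_1-N_2|\leq Cm\Delta_1,\qquad \big|S_1-S_2+m\Delta_2\,\nabla\tau(P_1)\otimes\nabla\tau(P_1)\big|\leq Cm\Delta_1 .$$
The plane $N_1^\perp$ is almost vertical and $\tau_z=1$, so the projection of $\nabla\tau(P_1)$ on it has length at least $1/2$. Identify $N_1^\perp$ with $N_2^\perp$ by the small rotation between them. Then \eqref{eq:ell} gives
$$0\leq\Psi(A_1)-\Psi(A_2)\leq m\,(C\Delta_1-c_0\Delta_2/8).$$
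For large $n$ this contradicts \eqref{eq:delta}.
\end{proof}

\section{Comparison with a rotating surface}\label{sec:rot}

In this section $u$ is a solution in an open set $\Omega$, $p\in\Omega$ and $q\in\R^2$. Only the local uniform ellipticity of $F$ is used, so the result also applies to $-u$.

\begin{definition}\label{def:rot}
Let $Z$ be a closed topological disk, and let $A^\pm\subset\partial Z$ be two disjoint closed arcs, possibly reduced to points. Let $\Xi:[0,\pi]\times Z\to\R^3$ be continuous, and assume that each $\Xi(\theta,\cdot)$ parametrizes injectively the graph of a function $w_\theta$ over a closed Jordan domain $Q_\theta\subset\Omega$. Let $A^\pm_\theta\subset\partial Q_\theta$ be the arcs that correspond to $A^\pm$, and put $f_\theta=u-w_\theta$ on $Q_\theta$. We call this a \emph{rotating family at $(p,q)$ with bound $M$} if:
\begin{enumerate}
\item[(i)] $w_\theta$ is a $C^2$ solution in the interior of $Q_\theta$, with $w_\theta(p)=u(p)$ and $Dw_\theta(p)=q$. All $Q_\theta$ contain a fixed disk around $p$, on which $|D^2w_\theta|\leq M$.
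\item[(ii)] $w_\pi=w_0$ and $A_\pi^\pm=A_0^\mp$.
\item[(iii)] $f_\theta$ has no positive local maximum on $\partial Q_\theta\setminus(A_\theta^+\cup A_\theta^-)$. It has no negative local minimum on $A_\theta^\pm$, except possibly at the endpoints.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:rot}
Suppose that such a family exists. If $\phi\in C^2$ touches $u$ from below at $p$ and $D\phi(p)=q$, then $D^2\phi(p)\leq M\,{\rm Id}$.
\end{lemma}

\begin{proof}
Assume otherwise, say with $p=0$ and $\phi_{11}(0)>M$. Then there are $\ep,C>0$ such that, near the origin and for all $\theta$,
\begin{equation}\label{eq:low}
f_\theta\geq2\ep x_1^2-Cx_2^2 .
\end{equation}
So $f_\theta>0$ on two fixed segments $S^\pm=\{\pm te_1:0<t\leq t_0\}$. Let $U_\theta^\pm$ be the component of $\{f_\theta>0\}\subset Q_\theta$ that contains $S^\pm$.

\emph{Step 1: each $U^\pm_\theta$ meets $A_\theta^+\cup A_\theta^-$.} By Lemma \ref{le:comp}, the maximum of $f_\theta$ over the closure of $U_\theta^\pm$ is attained at a point of $U_\theta^\pm\cap\partial Q_\theta$. This is a positive local maximum, and (iii) applies.

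\emph{Step 2: $U_\theta^+$ and $U_\theta^-$ do not meet the same arc.} We drop the index $\theta$, and suppose that both meet $A\in\{A^+,A^-\}$. Then $U^+\cup U^-\cup A$ contains a simple arc from $S^+$ to $S^-$ that meets these segments only at its endpoints. Close it with a piece of the $x_1$-axis through the origin. We obtain a Jordan curve $\Gamma$, which bounds a domain $V\subset Q$.

We claim that $f\geq0$ on $\overline V$. If not, Lemma \ref{le:comp} shows that $f|_{\overline V}$ has a negative minimum at some $y\in\Gamma$. Near $y$ we have $f<0$, so $\Gamma$ runs along $A$ there. Thus $y$ is not an endpoint of $A$, and $\overline V$ is a neighborhood of $y$ in $Q$. This contradicts (iii).

The domain $V$ contains a half-disk centered at the origin, say in $\{x_2>0\}$. By (F1), $f$ is positive in it, and $f\geq c(2rx_2-|x|^2)$ on a small disk $|x-re_2|\leq r$, for some $c>0$. Outside this disk we have $2rx_2\leq|x|^2$, and we can use \eqref{eq:low}. So in a full neighborhood of the origin,
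$$f\geq c'x_2-C'|x|^2,\qquad c'>0 .$$
Convex combinations with \eqref{eq:low} give $f\geq2sx_2+\ep x_1^2-C''x_2^2$ for all small $s\geq0$. Use this with a given $s>0$ where $x_2\geq0$, and with $s=0$ where $x_2\leq0$. Near the origin we get
$$f\geq sx_2+s|x_2|+\ep x_1^2-C''x_2^2\geq sx_2+\ep|x|^2 .$$
Thus $w+sx_2+\ep|x|^2$ touches $u$ from below at the origin. For small $s$, the operator $\Psi$ is positive on this function at that point, because $\ep$ does not depend on $s$. This is a contradiction.

\emph{Step 3: the rotation.} By Steps 1 and 2, $U_\theta^+$ meets exactly one of the two arcs, and $U_\theta^-$ meets the other one. Let $\Theta^\pm$ be the set of those $\theta$ for which $U_\theta^+$ meets $A_\theta^\pm$. These sets partition $[0,\pi]$. Both are open: a compact path from $S^+$ to $A_\theta^\pm$ on which $f_\theta>0$ is carried by $\Xi$ to a similar path for nearby parameters. So one of them is all of $[0,\pi]$. But by (ii), $0$ and $\pi$ lie in different sets.
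\end{proof}

\section{Regularity of elliptic Weingarten graphs}\label{sec:reg}

\begin{theorem}\label{th:reg}
All viscosity solutions of \eqref{eq:g} are of class $C^2$ if and only if \eqref{eq:crit} holds. In that case, every solution in $D_R$ with $|u|\leq M$ satisfies $|D^2u|\leq C(g,M,R)$ in $D_{R/2}$.
\end{theorem}

We prove this by treating the possible values of $b$ in turn.

\subsection{The case $b=-\infty$}
By Proposition \ref{pr:grad}, $u$ is $L$-Lipschitz on $D_{3R/4}$. Choose a neck \eqref{eq:neck} with ${\rm diam}\,Q<R/8$ and $\rho'(a)>L$. Call $\{x_2=\pm\rho(x_1)\}$ the \emph{sides} of $Q$, and $\{x_1=\pm a\}$ its \emph{ends}.

Writing $x_2=\rho(x_1)\sin t$, we have $Dw=(\rho'(x_1)/\cos t,-\tan t)$. So each vector of length at most $L$ is the gradient of $w$ at exactly one interior point of $Q$. This point depends continuously on the vector.

Let $p\in D_{5R/8}$ and $|q|\leq L$. Rotate the graph of $w$ by the angle $\theta$ about the vertical axis. Then translate it so that its point of gradient $q$ lies at $(p,u(p))$. This defines $w_\theta$. Condition (i) of Definition \ref{def:rot} holds with a bound $M_0$ independent of $p$ and $q$. Since $w(-x)=w(x)$, we have $w_\pi=w_0$, with both the sides and the ends exchanged.

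Leave the four corners aside. At a point of a side, $w$ increases inwards with infinite slope, so $u-w_\theta$ has no local minimum there. At a point of an end, $w$ decreases inwards with slope greater than $L$, so $u-w_\theta$ has no local maximum there. Hence $w_\theta$ is a rotating family for $u$, with the closed sides as $A^\pm$. Likewise, $-w_\theta$ is a rotating family for $-u$, with the closed ends as $A^\pm$.

By Lemma \ref{le:rot} and (F2), both functions $M_0|x|^2/2\pm u$ are convex in $D_{5R/8}$. Thus $u\in C^{1,1}$ with $|D^2u|\leq M_0$, and (F3) concludes this case.

\subsection{The case $-\infty<b<0$}
Consider the necks \eqref{eq:neck} with $k_1$ fixed and $k_0\to|b|$. By \eqref{eq:int}, $\cos\beta\geq k_1/|b|$, and $\rho(a)/\rho(0)$ stays away from $1$. So the slopes $\rho'$ are bounded and $a$ stays away from $0$. A subsequence of the functions $w$ therefore converges near the origin to a solution $u$. It is even in $x_1$, and $u(0,x_2)=\sqrt{b^{-2}-x_2^2}$. If $u$ were $C^2$, we would have $\kappa_2\leq b$ at the origin, which \eqref{eq:g} excludes.

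\subsection{The case $b\geq0$}
Now solutions are convex. We call a convex function \emph{strictly convex} if its graph contains no segment.

\begin{lemma}\label{le:convex}
If $b\geq0$, every strictly convex solution is of class $C^2$.
\end{lemma}

\begin{proof}
Let $u$ be $L$-Lipschitz on $|x-p|\leq2r$, and put $c=(1+L^2)^{-1/2}$. By strict convexity there is $\eta>0$, locally uniform in $p$, such that each subgradient $q$ at $p$ satisfies
\begin{equation}\label{eq:eta}
u(x)\geq u(p)+q\cdot(x-p)+\eta\qquad\text{for } cr/2\leq|x-p|\leq2r .
\end{equation}
Let $N$ be the upward unit normal of the support plane of slope $q$, and let $v_\theta$ be a unit vector that turns by the angle $\theta$ in $N^\perp$. Take a football with equator of radius $\tau$, so thin that $\tau<\min\{cr/4,c\eta/2\}$ and $|\tan\beta|<c$. Place it with axis parallel to $v_\theta$, and with a point of its equator at $(p,u(p))$, where its interior normal is $N$.

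Let $\ell$ be the minimum of $r$ and half the length of the football. Keep the parallels with axial coordinate $|s|\leq\ell$. On each of them, keep the points where the interior normal has nonnegative vertical component. Since $|\tan\beta|<c$, these points form an arc, which depends continuously on $(\theta,s)$. The resulting surface is part of the lower boundary of a strictly convex body. So it is the graph of a function $w_\theta$ over a closed Jordan domain $Q_\theta$. Let $A_\theta^\pm$ correspond to $s=\pm\ell$.

Conditions (i) and (ii) of Definition \ref{def:rot} are clear, with a bound $M_0(g,L,r,\eta)$. On the rest of $\partial Q_\theta$, the function $w_\theta$ decreases inwards with infinite slope, so $f_\theta$ has no local maximum there. If the arcs $A_\theta^\pm$ are the tips, (iii) requires nothing else. Otherwise $\ell=r$, and the graph of $w_\theta$ over $A^\pm_\theta$ lies within distance $2\tau$ of the point $(p,u(p))\pm rv_\theta$ of the support plane. Then \eqref{eq:eta} gives $f_\theta\geq\eta-2\tau/c>0$ on $A_\theta^\pm$, and (iii) holds again.

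By Lemma \ref{le:rot} and (F2), $0\leq D^2u\leq M_0\,{\rm Id}$ near $p$. Now apply (F3).
\end{proof}

If $b>0$, solutions are strictly convex by (F2), and the integral in \eqref{eq:crit} diverges. For $b=0$ we have the following criterion. It is related to V\'azquez's condition for the strong maximum principle \cite{Va}, and the singular solutions are modeled on those of Pogorelov \cite{Po}.

\begin{lemma}\label{le:strict}
Let $b=0$. All solutions are strictly convex if and only if $\int^\infty\sqrt{g(t)/t}\,dt=\infty$.
\end{lemma}

\begin{proof}
Integrate $(st)^{-1/2}$ over $\{t>\alpha,\ 0<s<g(t)\}$ in the two possible orders. This shows that the condition is equivalent to $\int_0\sqrt{g^{-1}(s)/s}\,ds=\infty$. Given constants $c_1,c_2>0$, put
$$B(s)=\int_0^s\frac{c_1\,dt}{g^{-1}(c_2t)} .$$
Since $B'$ is increasing, $\frac s2B'(\frac s2)\leq B(s)\leq sB'(s)$. So the condition is also equivalent to $\int_0B^{-1/2}=\infty$.

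Both implications use functions of the form
\begin{equation}\label{eq:leg}
v(x)=\max_{p\in J}\,\big(px_1-\Phi(p)h(x_2)\big),\qquad \Phi''=B'(\Phi),
\end{equation}
where $J$ is a compact interval. Where $h>0$, the maximizer $p$ is unique, $v$ is $C^1$, and $Dv=(p,-\Phi h')$. If moreover $p$ is interior and $\Phi(p)>0$, then $x_1=\Phi'(p)h$ and
\begin{equation}\label{eq:hess}
D^2v(\xi,\xi)=\frac{(\xi_1-\Phi'h'\xi_2)^2}{\Phi''h}-\Phi h''\,\xi_2^2 .
\end{equation}

\emph{Suppose that the integral diverges,} and that a solution is affine on a segment. Subtract a supporting affine function and choose coordinates. We obtain a convex $L$-Lipschitz function $\tilde u\geq0$ near $[0,r]\times[-r,r]$ that vanishes for $x_1=0$. The eigenvalues $d_1\geq d_2$ of a positive Hessian are at least the principal curvatures of the graph. So every function that touches $\tilde u$ from above satisfies
\begin{equation}\label{eq:dd}
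d_1\geq\alpha,\qquad d_2\geq g(d_1)>0 .
\end{equation}

Take $h=(1-x_2^2/r^2)^2$. Then $-h''\leq C:=4/r^2$, and $h\geq4/9$ wherever $h''<0$. Let $J=[0,L+1]$, $c_1=5$ and $c_2=2C$. Define $\Phi$ by $p=\int_0^\Phi(\ep^2+2B)^{-1/2}$, so that $\Phi(0)=0$ and $\Phi'(0)=\ep$. By divergence, $\Phi$, $\Phi'$ and $\Phi''$ tend to $0$ uniformly on $J$ as $\ep\to0$. In particular $v\geq Lx_1\geq\tilde u$ on the boundary of the rectangle, if $\ep$ is small.

Suppose that $\tilde u-v$ has a positive interior maximum. There the convex function $\tilde u$ is differentiable, with $D\tilde u=Dv$. Hence $p\neq L+1$. Also $p\neq0$, since $D\tilde u=0$ would imply $\tilde u=0\leq v$. So \eqref{eq:hess} applies, and \eqref{eq:dd} forces $h''<0$. For small $\ep$ we then obtain
$$d_2\leq C\Phi,\qquad d_1\leq 5/\Phi''=g^{-1}(2C\Phi),$$
which contradicts \eqref{eq:dd}. Therefore $\tilde u\leq v$. But $v=0$ on the open set $\{0<x_1<\ep h\}$, so $\tilde u$ vanishes there. This again contradicts \eqref{eq:dd}.

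\emph{Suppose that the integral converges.} Take $c_1=1/2$, $c_2=1$ and $h=1-x_2^2$. Define $\Phi$ on a small symmetric interval $J$ by $|p|=\int_0^\Phi(2B)^{-1/2}$. Then $v\geq0$ and $v(0,x_2)=0$.

For $x_1\neq0$, \eqref{eq:hess} has coefficients $1/(\Phi''h)\geq2g^{-1}(\Phi)$ and $-\Phi h''=2\Phi$. As $x\to0$, both $Dv$ and $\Phi'h'$ tend to $0$. So in a small disk $D$ we have $\kappa_1\geq g^{-1}(\Phi)$ and $\kappa_2\geq\Phi$ for $x_1\neq0$. No $C^2$ function touches $v$ from above on $x_1=0$, because $\Phi(p)=o(p^2)$ gives $v/x_1^2\to\infty$. Hence $v$ is a subsolution in $D$.

Let $u$ be the supremum of all subsolutions in $D$ whose upper limits at $\partial D$ are at most $v$. It is convex, hence continuous, and it is a solution by Perron's method. It satisfies $u\geq v\geq0$, and by convexity $u\leq0$ on the diameter $x_1=0$. So $u$ vanishes on that diameter.
\end{proof}

A solution that is affine on a segment is not $C^2$, since $\kappa_2>b\geq0$ on any $C^2$ solution. Thus Lemmas \ref{le:convex} and \ref{le:strict} prove the equivalence in Theorem \ref{th:reg} for $b\geq0$.

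It remains to prove the estimate. The solutions in $D_R$ with $|u|\leq M$ form a compact family for locally uniform convergence. Under \eqref{eq:crit} they are all strictly convex, so $\eta$ in \eqref{eq:eta} can be chosen uniformly. This completes the proof of Theorem \ref{th:reg}.\qed

\section{Isolated singularities of elliptic Weingarten graphs}\label{sec:iso}

Let $D$ be a disk centered at the origin, and $D^*=D\setminus\{0\}$. For a function $u$ on $D^*$, we denote by $u^*$ and $u_*$ its extensions by $\limsup_{x\to0}u$ and by $m(u):=\liminf_{x\to0}u$. Closed sets are said to converge to $\cC$ if all their accumulation points lie in $\cC$ and every point of $\cC$ is a limit of points of the sets.

\begin{theorem}\label{th:iso}
Let $u\in C^2(D^*)$ be a solution. Then $u$ is bounded near the origin, $u^*$ is a subsolution in $D$, and exactly one of the following holds.
\begin{enumerate}
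\item $u$ extends to a locally Lipschitz solution in $D$. Unless $-\infty<b<0$, the extension is $C^2$.
\item $I<\infty$, and the closed epigraphs of $u_\lambda(x):=\lambda\,(u(x/\lambda)-m(u))$ converge, as $\lambda\to\infty$, to a closed convex cone $\cC=\{z\geq\sigma(x)\}$ that contains no line. Moreover, $u_\lambda\to\sigma$ locally uniformly in the interior of $\{x\neq0:\sigma(x)<\infty\}$.
\end{enumerate}
\end{theorem}

Boundedness is due to Fern\'andez and Mira \cite[Section 7]{FM}. We need quantitative forms of it, and we begin with these.

\subsection{Barriers}
The barriers below have infinite slope along an inner circle, like the catenoids in the classical proof of Bers' theorem in \cite{Nit}.

\begin{lemma}\label{le:upper}
Given $q\in\R^2$ and $\ep>0$, for all small $r$ and all $0<|x|<r$ we have
\begin{equation}\label{eq:upper}
u(x)-q\cdot x+\ep|x|\leq\max_{|y|=r}\,(u(y)-q\cdot y)+\ep r .
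\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(t)=\frac12g^{-1}(-t)$ if $b=-\infty$, and $\omega(t)=t$ otherwise. For large $t$, the inequalities $\kappa_1\leq\omega(t)$ and $\kappa_2\leq-t$ imply $\Psi<0$. By \eqref{eq:conv}, $\int^\infty\omega(t)t^{-2}dt=\infty$.

Consider $w=q\cdot x+\psi(|x|)$ with $\psi'\leq-\ep$ and $\psi''\geq0$. Let $s=-\psi'/\sqrt{1+\psi'^2}$ and $W^2=1+|Dw|^2$. The ratio $W^2/(1+\psi'^2)$ lies between positive constants that depend on $q$. Evaluating the second fundamental form on the angular direction bounds $\kappa_2$, and discarding its negative angular part bounds $\kappa_1$:
$$\kappa_2\leq\frac{\psi'}{|x|W(1+|q|^2)}\leq-\frac{c}{|x|},\qquad \kappa_1\leq\frac{(1+|q|^2)\psi''}{W^3}\leq-Cs' .$$
Here $c,C>0$ depend only on $q$ and $\ep$. For $0<\tau<r$, define $\psi$ on $[\tau,r]$ by
$$s(t)=\max\Big\{\frac{\ep}{\sqrt{1+\ep^2}},\ 1-\frac1C\int_\tau^t\omega(c/t')\,dt'\Big\}.$$
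The integral diverges as $\tau\to0$. So $\psi'=-\ep$ beyond a radius $\tau'$ that tends to $0$ with $\tau$. The function $\psi$ is continuous at $\tau$, with slope $-\infty$ there.

If $r$ is small, $\Psi[w]<0$ away from $|x|=\tau'$. On that circle, the $C^2$ continuation of the inner piece lies above $w$ and satisfies the same inequality. Hence $u-w$ has no interior maximum in $\tau\leq|x|\leq r$. Because of the infinite slope, it has none on $|x|=\tau$ either. This gives \eqref{eq:upper} for $|x|>\tau'$, and we let $\tau\to0$.
\end{proof}

For a lower bound, first let $b<0$ and $2r|\kappa_0|<1$. Consider the radial function on $\tau\leq|x|\leq r$ given by $\psi'/\sqrt{1+\psi'^2}=1-\mu_0(|x|-\tau)$, where $0<\mu_0\leq1/(2r)$. Its graph is part of a torus. One principal curvature is $-\mu_0$, and the other one is at least $1/(2r)$. So it is a subsolution for small $\mu_0=\mu_0(g,r)$. Its oscillation is at most $1/\mu_0$, and its slope at $\tau$ is $+\infty$. Arguing as above,
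\begin{equation}\label{eq:lower}
u(x)\geq\min_{|y|=r}u(y)-1/\mu_0\qquad\text{for } 0<|x|<r .
\end{equation}
If $b\geq0$, then $u$ is convex along each radius, and so it is also bounded from below near the origin.

\subsection{The dichotomy}
We use a tilting argument as in Caffarelli, Li and Nirenberg \cite{CLN}. Suppose that $u^*$ is not a subsolution at the origin. Then some $\phi$ with $\Psi[\phi](0)<0$ touches it strictly from above there. For a suitable $\ep>0$ and all $|\xi|\leq3\ep$, the function $u^*-\phi-\xi\cdot x$ has an interior maximum in a fixed small disk, on which $\Psi[\phi+\xi\cdot x]<0$. This maximum can only be at the origin. Taking the infimum over $\xi$, we get
$$u(x)\leq u^*(0)+q\cdot x-2\ep|x|\qquad\text{near }0,\qquad q=D\phi(0).$$
Inserting this in the right side of \eqref{eq:upper} and letting $x\to0$ gives $u^*(0)\leq u^*(0)-\ep r$, which is absurd. So $u^*$ is a subsolution in $D$.

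Assume that $u_*$ is a supersolution in $D$. Then Lemma \ref{le:comp} gives $u^*\leq u_*$, so $u$ extends to a solution. It is locally Lipschitz by Proposition \ref{pr:grad}. If $b=-\infty$, it is $C^2$ by Theorem \ref{th:reg}. If $b\geq0$, it is strictly convex because $\kappa_2>0$ on $D^*$, and so it is $C^2$ by Lemma \ref{le:convex}. This is case (1).

Assume now that $u_*$ is not a supersolution. The tilting argument gives $q_0\in\R^2$ and $\ep>0$ with
\begin{equation}\label{eq:cone}
u(x)\geq m(u)+q_0\cdot x+\ep|x|\qquad\text{near }0 .
\end{equation}
If $I=\infty$, then $b=-\infty$ and $\hat g$ also satisfies \eqref{eq:conv}. What we have just proved would apply to $-u$, and $u_*$ would be a supersolution. Hence $I<\infty$.

Conversely, (2) implies an inequality of the form \eqref{eq:cone}. Then arbitrarily convex paraboloids touch $u_*$ from below, so (1) and (2) exclude each other. It remains to deduce (2) from \eqref{eq:cone} and $I<\infty$.

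\subsection{The tangent cone}
Normalize $m(u)=0$, and put
$$K=\Big\{q\in\R^2:\ \liminf_{x\to0}\frac{u(x)-q\cdot x}{|x|}\geq0\Big\},\qquad \sigma(x)=\sup_{q\in K}q\cdot x,\qquad \cC=\{z\geq\sigma(x)\}.$$
By \eqref{eq:cone}, $K$ contains a disk. So $\cC$ is a closed convex cone without lines, and it contains the upward vertical ray. By the definition of $K$, all accumulation points of the epigraphs of the $u_\lambda$ lie in $\cC$. We must show that they fill $\cC$.

For $y\neq0$ with $\sigma(y)<\infty$, let $\Gamma_y$ be the ray spanned by $(y,\sigma(y))$. Call $y$ \emph{attained} if the following holds for every $\eta>0$, every $R>1$ and all large $\lambda$: the graph of $u_\lambda$ over $1/R\leq|x|\leq R$ contains a path that joins the two boundary circles and stays within distance $\eta$ of $\Gamma_y$.

\begin{lemma}\label{le:ext}
If $\Gamma_y$ is an extreme ray of $\cC$, then $y$ is attained.
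\end{lemma}

\begin{proof}
Fix a narrow open cone around $\Gamma_y$ that misses the vertical ray. By extremality, a plane through the origin strictly separates $\Gamma_y$ from the part of $\cC$ outside that cone. So there is $q\in\R^2$ such that $\sigma(y)<q\cdot y$ and $\cC\cap\{z\leq q\cdot x\}$ lies in the narrow cone. In particular $q\notin K$, and there are points $x_n\to0$ with $u(x_n)<q\cdot x_n$.

Choose $C$ large and $r$ small, so that $\phi=q\cdot x+C|x|^2$ is a subsolution in $D_r$. Consider the component of $\{u<\phi\}\subset D_r\setminus\{0\}$ that contains $x_n$. It must reach $\partial D_r$, by Lemma \ref{le:comp} and the equality $u_*(0)=\phi(0)$. Thus for all large $\lambda$ there is a path across the annulus on which $u_\lambda\leq q\cdot x+CR^2/\lambda$. The corresponding paths on the graphs are uniformly bounded, and they accumulate only in $\cC\cap\{z\leq q\cdot x\}$.
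\end{proof}

\begin{lemma}\label{le:fill}
Let $y_1,y_2$ be attained and linearly independent, and let $l$ be the linear function with $l(y_i)=\sigma(y_i)$. Then $\limsup u_\lambda\leq l$ locally uniformly in the open sector spanned by $y_1,y_2$.
\end{lemma}

\begin{proof}
Fix $y$ in the sector, and rescale the $y_i$ so that $y$ is their midpoint. Use affine coordinates $(s,t)$ defined by $x=(1+t)y+s(y_2-y_1)/2$. For $0<\delta<1/10$, consider
$$w=l-\sqrt{\delta^2(1+s^2)^2-t^2}\qquad\text{on}\quad T=\{|s|\leq2,\ |t|\leq\delta(1+s^2)\}.$$
The graph of $w$ is an affine image of a compact piece of a negatively curved surface of revolution. So it satisfies $\kappa_1\leq C_\delta$ and $\kappa_2\leq-1/C_\delta$.

The function $u_\lambda$ solves $\kappa_2=g(\lambda\kappa_1)/\lambda$, and $g(\lambda C_\delta)/\lambda\to0$ because $I<\infty$. Hence, for large $\lambda$, $u_\lambda-w$ has no local maximum in the interior of $T$. It has none on the sides $|t|=\delta(1+s^2)$, $|s|<2$, where $w$ decreases inwards with infinite slope.

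Since $y_1$ and $y_2$ are attained, for large $\lambda$ there are two paths that cross $T$ from side to side, close to the lines $s=\pm(1+t)$, on which $u_\lambda\leq l+\delta$. They separate a fixed neighborhood of $y$ from the ends $s=\pm2$. On the region of $T$ between them, the maximum of $u_\lambda-w$ is attained on the paths. So it is at most $6\delta$, and $u_\lambda\leq l+6\delta$ near $y$.
\end{proof}

Now take any $y\neq0$ with $\sigma(y)<\infty$. The point $(y,\sigma(y))$ is in the relative interior of a face of $\cC$. It is the lowest point of $\cC$ over $y$, so the linear span of this face contains no vertical line. The face is therefore an extreme ray, or a planar sector bounded by two extreme rays with independent projections.

In the first case, $y$ is attained by Lemma \ref{le:ext}. In the second one, Lemmas \ref{le:ext} and \ref{le:fill} give $\limsup u_\lambda\leq\sigma$ in the projected sector. The opposite inequality for the lower limit is already known, so $y$ is attained again. Hence every point of $\cC$ is a limit of points of the epigraphs.

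Finally, at an interior point of $\{\sigma<\infty\}$ we apply Lemma \ref{le:fill} to two directions close to it, one on each side. Since $\sigma$ is continuous there, we obtain the locally uniform convergence. Theorem \ref{th:iso} is proved.\qed

\begin{corollary}\label{co:bers}
For any elliptic Weingarten class $\cW_g$, the following are equivalent.
\begin{enumerate}
\item Every graph of $\cW_g$ over a punctured disk extends to a $C^2$ graph over the disk.
\item The same is true for rotational graphs.
\item $I=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $I<\infty$, the conical points of Section \ref{sec:prelim} violate (2). If $I=\infty$, then $b=-\infty$, and Theorem \ref{th:iso} gives (1).
\end{proof}

\begin{remark}\label{re:enneper}
The exception in Theorem \ref{th:iso}(1) cannot be dropped. Scale Enneper's surface so that its positive principal curvature has maximum $1$; this maximum is attained at a single point. Near that point, the parallel surface at distance $1$ is a $C^1$ graph, smooth except at one point, where its curvature blows up. It satisfies $\kappa_2=-\kappa_1/(1+2\kappa_1)$, for which $b=-1/2$.
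\end{remark}

\section{The space of singular solutions}\label{sec:moduli}

Throughout this section $b=-\infty$, and $D=D_r$ with $2r|\kappa_0|<1$. If $\alpha=0$, every radius is allowed. The next theorem accounts for all isolated singularities of $\cW_g$, since any of them can be restricted to such a disk.

\begin{theorem}\label{th:moduli}
For each $\varphi\in C(\partial D)$ there is a unique solution $u_0\in C^2(D)\cap C(\overline D)$ with boundary values $\varphi$. The solutions in $C^2(D^*)\cap C(\overline D\setminus\{0\})$ with these boundary values form a decreasing family $\{u^\delta:0\leq\delta\leq\delta_*\}$, where $\delta_*<\infty$ and $u^\delta$ is the only one with
$$m(u^\delta)=u_0(0)-\delta .$$
We have $u^0=u_0$, and $u^\delta$ has a conical singularity if $\delta>0$. Finally, $\delta_*>0$ if and only if $I<\infty$.
\end{theorem}

We begin with the regular solution. For $y\in\partial D$ and $\ep>0$, consider the paraboloids
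$$\varphi(y)-\ep+c\,(|x+y|^2-4r^2).$$
On $\partial D$ the last term equals $-c|x-y|^2$, so they lie below $\varphi$ there if $c=c(\ep)$ is large. They are convex, and the curvature of their parallels over $D$ exceeds $|\kappa_0|$ for large $c$. So they are subsolutions. Reversing the signs of $\ep$ and $c$ gives upper barriers. By Lemma \ref{le:comp}, Perron's method and Theorem \ref{th:reg}, $u_0$ exists and is unique.

The supremum of the lower paraboloids is a subsolution $\underline v\in C(\overline D)$ with boundary values $\varphi$. By increasing $c$, we can make $\underline v(0)$ as negative as we wish.

\begin{lemma}\label{le:perron}
Let $v\leq w$ on an open set, where $v$ is a continuous subsolution and $w$ is a locally bounded supersolution. Then there is a $C^2$ solution between $v$ and $w$.
\end{lemma}

\begin{proof}
Let $u$ be the supremum of the continuous subsolutions between $v$ and $w$. On a small disk, any of them can be replaced by the solution with the same boundary values. By Lemma \ref{le:comp}, this produces a larger member of the family. So $u$ is locally a supremum of uniformly bounded solutions, and it is continuous by Proposition \ref{pr:grad}. Then $u$ is the largest member of the family, and it coincides with all its replacements.
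\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moduli}]
Let $u,u'$ be solutions on $D^*$ with boundary values $\varphi$ and $m(u)\leq m(u')$. Choose $h_n\to0$ with $u(h_n)\to m(u)$. By Theorem \ref{th:iso}, $u^*(\cdot+h_n)$ is a subsolution in $D_{r-|h_n|}$. Compare it with $u'_*$ on this disk minus the origin. The difference is at most $o(1)$, both at the origin and on the outer circle. In the limit, $u\leq u'$. So $m$ is injective and preserves the order. Also $u\leq u_0$, because $u^*$ is a subsolution in $D$.

Let $\mathcal J\subset[0,\infty)$ be the set of values of $u_0(0)-m(u)$. It is bounded, by \eqref{eq:lower}. Let $0<\delta<\delta_1\in\mathcal J$. Comparison on $D^*$ gives $u_0-\delta_1\leq u^{\delta_1}$, and hence
$$\max\{u^{\delta_1},\,u_0-\delta\}\leq\min\{u_0,\,u^{\delta_1}+\delta_1-\delta\}.$$
The solution that Lemma \ref{le:perron} places between these functions shows that $\delta\in\mathcal J$. So $\mathcal J$ is an interval.

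As $\delta$ increases to $\delta_*=\sup\mathcal J$, the $u^\delta$ decrease and stay above a fixed $\underline v$. By Proposition \ref{pr:grad} and Theorem \ref{th:reg}, their limit $u$ is a $C^2$ solution on $D^*$. It has boundary values $\varphi$, and $m(u)\leq u_0(0)-\delta_*$. Thus $\delta_*\in\mathcal J$.

If $\delta>0$, then $u^\delta$ is not a solution in $D$, by uniqueness. So it is conical, and $I<\infty$, by Theorem \ref{th:iso}.

Conversely, let $I<\infty$. Take a radial solution $w$ with a conical point of slope greater than $|Du_0(0)|$, and with $w(0)=u_0(0)$. For small $\delta>0$, we have $w-\delta>u_0$ on a fixed small circle. Let $\overline w$ equal $\min\{u_0,w-\delta\}$ inside this circle, and $u_0$ outside. It is a supersolution in $D^*$. By comparison it lies above $\max\{\underline v,u_0-\delta\}$, if $\underline v(0)\leq u_0(0)-\delta$. Lemma \ref{le:perron} now gives $\delta\in\mathcal J$.
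\end{proof}

The next result explains why the vertex in Theorem \ref{th:iso} is defined by a lower limit. It applies, for example, to $\kappa_2=1-\sqrt{1+\kappa_1}$.

\begin{theorem}\label{th:disc}
If $\alpha=0$, $b=-\infty$ and $I<\infty$, there is a $C^2$ solution on a punctured disk that has no limit at the puncture.
\end{theorem}

\begin{proof}
For $\alpha=0$, the conical points of Section \ref{sec:prelim} extend to the pinched special catenoids of \cite[Section 5.2]{FM}. These are entire graphs $z=\psi(|x|)$, with $\psi$ increasing and concave, $\psi(0)=0$ and $\psi'(\infty)=0$. Choose one with $\psi'(0)>1$, and rotate its closed epigraph by $\pi/4$ about a horizontal line through the origin. Call $G$ the resulting set, and $a$ the upward unit vector of its axis. Near the origin, $G$ meets the vertical axis only at the vertex.

Put $w(x)=\min\{z:(x,z)\in G\}$. This function is locally bounded and lower semicontinuous, with $w(0)=m(w)=0$. It is a supersolution for $x\neq0$, because a graph that touches it from below touches $G$ from outside at a regular point. For large $|x|$ it is smooth, and the vertical half-line above $(x,w(x))$ lies in $G$. Fix a large disk $D$, and let $\varphi=w|_{\partial D}$.

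We claim the following. Let $u\in C(\overline D)\cap C^2(D^*)$ be a solution in $D^*$ with boundary values $\varphi$, and suppose that $u=u_0$ or $u(0)=0$. Then the epigraph $E$ of $u$ over $\overline D$ lies in $G$.

Indeed, $E\subset G-sa$ for large $s$. Suppose that the least such $s\geq0$ is positive. Then $G$ lies in the interior of $G-sa$, and $E$ touches $\partial(G-sa)$ at some point. This point is neither over $\partial D$ nor the origin of $\R^3$, since those parts of $E$ lie in $G$. So it is a $C^2$ point of the graph, and therefore it is not the vertex of $G-sa$. The two surfaces are tangent there, with the same normal. By the strong maximum principle the contact spreads up to $\partial D$, which is impossible. This proves the claim.

The claim gives $u_0(0)\geq0$. On the other hand, if $\underline v(0)\leq0$, Lemma \ref{le:perron} gives a solution between $\underline v$ and $w$, and it has $m\leq0$. By Theorem \ref{th:moduli}, some $u^\delta$ has $m(u^\delta)=0$. If this solution had a limit at the origin, the claim would place the whole upward vertical ray from the vertex inside $G$. That is false.
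\end{proof}

\section{Peaked spheres}\label{sec:peaked}

As in \cite{GHM,FM}, a \emph{peaked sphere} of $\cW_g$ is the boundary of a compact convex body that, outside a finite singular set, is a surface of $\cW_g$ for its interior normal.

\begin{theorem}\label{th:peaked}
Assume that $b\geq0$ and that \eqref{eq:crit} holds. Let $V$ be the set of vertices of a convex polygon or polyhedron $P\subset\R^3$, not contained in a line. For all small $\lambda>0$ there is a peaked sphere of $\cW_g$ whose singular set is exactly $\lambda V$.
\end{theorem}

\begin{proof}
Let $\cK$ be the family of compact convex bodies that contain $\lambda V$, and whose boundary cannot be touched from inside by a $C^2$ surface with $\Psi<0$ for the interior normal. Let $\lambda$ be small. For each $y\in\lambda V$, there is then an open set of unit vectors $N$ such that the ball of radius $1/\alpha$, with interior normal $N$ at its boundary point $y$, contains $\lambda V$. These balls belong to $\cK$. Let $B_0$ be the intersection of all members of $\cK$.

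The set $B_0$ has interior points. This is clear if $P$ is a polyhedron. If $P$ is a polygon, fix a small closed disk in the relative interior of $\lambda P$. It lies in the interior of each member of $\cK$, since their boundaries have no planar pieces. Inflate the disk to a lens bounded by two spherical caps, letting their curvature increase from $0$ to $\alpha/2$. The caps have $\Psi<0$, so there is never a first contact with the boundary. Hence the final lens lies in $B_0$.

Near any point of $\partial B_0$, take the vertical direction pointing towards an interior point. Then $\partial B_0$ is the graph of a convex function, which is the supremum of the lower boundary functions of the members of $\cK$. So it is a subsolution, and $B_0\in\cK$.

Suppose that this function were not a supersolution at a point outside $\lambda V$. The bump construction of Perron's method would give a larger subsolution, equal to it outside an arbitrarily small disk, and convex by (F2). This would produce a smaller member of $\cK$, which is impossible.

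Hence $\partial B_0\setminus\lambda V$ is locally the graph of a solution, and it is $C^2$ by Theorem \ref{th:reg}. Each point of $\lambda V$ lies on $\partial B_0$, and the balls above give it an open set of support planes. So it is a singular point.
\end{proof}

\end{document}
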